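\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Build}{\textup{\textsc{Build}}}
\newcommand{\Update}{\textup{\textsc{Update}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\title{Online List Labeling: A Short Proof of the $\log^{3/2} n$ Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online list labeling, $n$ elements must be kept sorted in an array of $m$ slots under insertions and deletions, and each operation pays for the elements that it moves. Bender, Conway, Farach-Colton, Koml\'os, Kuszmaul, and Wein proved that, for $m \ge (1+\epsilon)n$, a history-independent data structure can achieve expected cost $O(\epsilon^{-1}\log^{3/2} n)$ per operation.

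We give a short, self-contained proof of this theorem using a different embedding. Pick a random element from the middle third of the list, place it at its evenly spaced position plus a small symmetric random offset, and recurse on both sides. The path followed by an update does not depend on the offsets, so a single induction bounds the cost of an arbitrary update. The proof needs no concentration inequality, no analysis of random updates, and no random-shift reduction.
\end{abstract}

\section{Introduction}\label{sec:intro}

The online \defn{list-labeling problem} asks how cheaply a sorted array with gaps can be maintained. The array has $m$ slots and holds a changing number $n$ of elements. Elements are inserted and deleted one at a time, and the \defn{cost} of an operation is the number of elements that it moves.

For $m=(1+\Theta(1))n$, Itai, Konheim, and Rodeh~\cite{IKR} obtained amortized cost $O(\log^2 n)$ in 1981, and no deterministic algorithm can do better~\cite{BKS12}. In 2022, Bender et al.~\cite{Zeno} showed that randomized algorithms can. Whenever $m\ge(1+\epsilon)n$, their \emph{shifted Zeno embedding} has expected cost $O(\epsilon^{-1}\log^{3/2}n)$ per operation. It is also history independent, and they proved that its cost is optimal among history-independent data structures for $\epsilon$ between $n^{-1/3}$ and a small constant. Later algorithms have lower amortized cost, but they give up history independence and so do not imply this theorem (see Section~\ref{sec:related}).

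\paragraph{A short proof of the upper bound.}
We reprove the upper bound of~\cite{Zeno} at full strength (Theorem~\ref{thm:main}). Our data structure is history independent, works for every $\epsilon\in(0,1)$, and has expected cost $O(\epsilon^{-1}\log^{3/2}n)$ on each individual operation, where $n$ is the current number of elements. In addition, it occupies only the first $(1+\epsilon)n$ slots, and it never leaves more than one empty slot between consecutive elements.

\paragraph{Where the savings come from.}
Two ideas are taken from~\cite{Zeno}: history independence is used as an algorithmic tool, and a subproblem is allowed less imbalance as its density approaches a limit. Three parts of the original proof are no longer needed.
\begin{itemize}
\item \emph{The detour through random updates.} The original proof bounds an average over each level of a tree, deduces the cost of an update at a random rank, and then reduces arbitrary ranks to random ones with a random shift and dummy elements. We choose a pivot's identity and its offset independently, which lets us analyze any fixed update directly.
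\item \emph{The tail bound for the Zeno walk.} The original proof controls densities with a logarithmic change of variables, a Taylor estimate, a drift-corrected supermartingale, and Azuma's inequality. We use the identity $\frac12\bigl(\frac1{d+v}+\frac1{d-v}\bigr)=\frac{d}{d^2-v^2}$.
\item \emph{The overflow analysis.} The original recursion stops early and needs a separate rounding argument to show that the elements fit. Ours uses real positions and continues until no elements remain, at which point its invariant says that the layout is valid.
\end{itemize}

\paragraph{Paper outline.}
Section~\ref{sec:prelims} fixes the model and proves a standard sampling lemma. Section~\ref{sec:overview} explains the idea informally. Section~\ref{sec:main} contains the data structure and its analysis, and Section~\ref{sec:related} discusses related work.

\section{Preliminaries}\label{sec:prelims}

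\paragraph{The list-labeling problem.}
Fix $m\in\mathbb{N}$ and $\epsilon\in(0,1)$. The slots are numbered $1,\dots,m$ and are initially empty. An \defn{update} inserts or deletes an element at a specified rank, and the number $n$ of elements always satisfies $(1+\epsilon)n\le m$. After each update, the elements must occupy distinct slots in sorted order. The updates are chosen by an \defn{oblivious adversary}, so we may regard the sequence as fixed in advance.

As in~\cite{Zeno}, only element moves are charged, the inserted or deleted element counts as one move, and the algorithm may sample random real numbers. In asymptotic bounds, $\log n$ stands for $\log(n+2)$, and all hidden constants are absolute.

\paragraph{History independence.}
A data structure is (weakly) \defn{history independent}~\cite{Mic,NT} if the distribution of its state depends only on its current contents. Our elements are known only by their ranks, so the distribution must be determined by $n$ and the fixed parameters. This is the notion used in~\cite{Zeno}.

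\paragraph{Resampling.}
We need to keep a point uniformly distributed in a changing set while rarely moving it. The following form of reservoir sampling~\cite{Vitter} does this. We write $|A|$ for the measure of $A$, which in our applications is the total length of finitely many segments.

\begin{lemma}\label{lem:resample}
Let $A$ and $B$ have finite positive measure, and let $p$ be uniform in $A$. Using only $p$ and fresh randomness, one can generate a point $p'$ that is uniform in $B$ and satisfies
\[
\Pr[p'\ne p]\le \frac{|A\triangle B|}{|A|}.
\]
\end{lemma}
\begin{proof}
Draw $q$ uniformly from $A\cup B$, and if it falls in $A$, replace it by $p$. The resulting point $q$ is still uniform in $A\cup B$. Let $p'=q$ if $q\in B$, and otherwise let $p'$ be a fresh uniform point of $B$. Then $p'$ is uniform in $B$. Also $p'=p$ whenever $q\in A\cap B$, which fails with probability $|A\triangle B|/|A\cup B|$.
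\end{proof}

We call this \defn{resampling} $p$ from $A$ to $B$.

\section{Technical Overview}\label{sec:overview}

This section is informal, and the proofs do not depend on it.

Suppose that we lay out $s$ elements by placing one pivot and recursing on both sides. If the pivot is uniform in a window of width $w$ around its evenly spaced position, then an update shifts the window by $O(1)$ and dislodges the pivot with probability $O(1/w)$. When that happens we rebuild everything, so the expected cost at this level is $O(s/w)$.

Wide windows are cheap, but they can leave one side too crowded or too sparse. We want the average distance between consecutive elements to stay between $1$ and $2$. Let $d$ be the margin by which it does so. Following~\cite{Zeno}, we take $w$ proportional to $\delta sd$ for a parameter $\delta$, so that the limits are never reached. A level then costs $O(1/(\delta d))$, and the task is to bound $\E[1/d]$ along the path of the update.

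In the Zeno embedding, the slots are split in half and the rank of the pivot is random. That one choice determines both which child is more crowded and which child receives the update. The two can be correlated: an update at the median enters the more crowded child. Bender et al.\ remove this correlation by making the rank of the update random.

We use a separate random choice for each purpose. The identity of the pivot determines which child receives the update, and its offset determines which child is more crowded. Every update therefore sees a symmetric change in spacing at each level. The first-order effect of this change cancels, and the expectation of a potential comparable to $1/d$ grows by a factor of at most $1/(1-\delta^2)$ per level. Starting from $d=\Theta(\epsilon)$, the cost over $h=O(\log n)$ levels is
\[
O\!\left(\frac{h}{\epsilon\,\delta\,(1-\delta^2)^{h}}\right),
\]
which is $O(\epsilon^{-1}h^{3/2})$ for $\delta\approx 1/\sqrt h$.

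\section{The Jittered Embedding: a Data Structure for $m\ge(1+\epsilon)n$}\label{sec:main}

We first describe a random assignment of real positions to the elements. We then show how to update it while preserving its distribution. Finally, we choose the interval that holds the whole list and round the positions to slots. Until that last step, fix $\delta\in(0,1)$ and set
\[
\lambda=\frac1{1-\delta^2}.
\]

\subsection{The Static Embedding}

A \defn{subproblem} $S$ of \defn{size} $s\ge1$ consists of $s-1$ elements $x_1<\dots<x_{s-1}$ and a real interval $[a,a+\ell]$ such that the \defn{spacing} $\sigma=\ell/s$ satisfies
\[
1<\sigma<2.
\]
Thus $s$ counts the pieces into which the elements will cut the interval. The \defn{potential} and the \defn{radius} of $S$ are
\[
\phi(S)=\frac1{\sigma-1}+\frac1{2-\sigma},
\qquad
w=\frac{\delta s}{3}\min(\sigma-1,\,2-\sigma)=\frac\delta3\min(\ell-s,\,2s-\ell).
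\]
Note that $w\le s/6$ and $s/w\le 3\phi(S)/\delta$.

Call $x_i$ \defn{eligible} if $1/3\le i/s\le 2/3$. Its \defn{window} is the set of positions $a+i\sigma+u$ with \defn{offset} $u\in[-w,w]$. The \defn{candidate set} of $S$ is
\[
C_S=\{(x,y) : x \text{ is eligible and } y \text{ is in the window of } x\},
\]
and $|C_S|$ is the sum of the lengths of these windows. For $s\ge2$, the number of eligible elements is at least $\max(1,(s-1)/3)\ge s/4$, so
\begin{equation}\label{eq:size}
|C_S|\ge sw/2.
\end{equation}

\medskip\noindent
$\Build(S)$:
\begin{enumerate}[nosep]
\item If $s=1$, stop.
\item Choose a \defn{pivot} $(x,y)$ uniformly from $C_S$, and give $x$ the position $y$.
\item Independently build the two \defn{children}: the elements smaller than $x$ in $[a,y]$, and the elements larger than $x$ in $[y,a+\ell]$.
\end{enumerate}
\medskip

We call the resulting tree of pivots a \defn{layout} of $S$. The next lemma shows that the recursion is well defined and that the potential grows slowly.

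\begin{lemma}\label{lem:child}
Let $S$ be a subproblem of size $s\ge2$.
\begin{enumerate}[nosep,label=(\alph*)]
\item For every pivot in $C_S$, both children are subproblems of size at most $2s/3$.
\item Let the pivot $(x,y)$ be uniform in $C_S$, and let $T$ be the left or right child, where the side may depend on $x$ but not on $y$. Then $\E[\phi(T)]\le\lambda\,\phi(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that the pivot is $x_i$ with offset $u$. The children have sizes $i$ and $s-i$, both in $[s/3,2s/3]$, and spacings $\sigma+u/i$ and $\sigma-u/(s-i)$. Each spacing therefore has the form $\sigma+v$ with
\[
|v|\le 3w/s=\delta\min(\sigma-1,\,2-\sigma).
\]
Since $\delta<1$, this proves (a).

For (b), condition on $x$, which fixes the side. The offset is uniform in $[-w,w]$, so $v$ has the same distribution as $-v$. Hence, for each $d\in\{\sigma-1,\,2-\sigma\}$,
\[
\E\!\left[\frac1{d\pm v}\right]
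=\E\!\left[\frac12\left(\frac1{d+v}+\frac1{d-v}\right)\right]
=\E\!\left[\frac d{d^2-v^2}\right]\le\frac\lambda d .
\]
Adding the two bounds proves (b).
\end{proof}

The recursion ends with subproblems of size $1$, whose intervals are exactly the pieces into which the positions cut $[a,a+\ell]$. The length of such a subproblem equals its spacing, which gives the following.

\begin{observation}\label{obs:gaps}
In every layout of $S$, the positions $y_1,\dots,y_{s-1}$ of the elements, together with $y_0=a$ and $y_s=a+\ell$, satisfy $1<y_{i+1}-y_i<2$ for all $0\le i<s$.
\end{observation}

\subsection{Dynamizing the Embedding}

Two subproblems $S$ and $S'$ are \defn{neighbors} if they have the same interval and $S'$ is obtained from $S$ by inserting or deleting one element $z$. Primed quantities refer to $S'$. The following procedure turns a layout of $S$ into a layout of $S'$.

\medskip\noindent
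$\Update(S,S')$:
\begin{enumerate}[nosep]
\item If $\min(s,s')=1$, run $\Build(S')$ and stop.
\item Resample the pivot $p$ from $C_S$ to $C_{S'}$, and make the result $p'$ the new pivot.
\item If $p'\ne p$, build the two children determined by $p'$ from scratch.
\item If $p'=p$, recursively update the child on the side of $z$, and leave the other child alone.
\end{enumerate}
\medskip

In Step 4 the pivot belongs to both candidate sets. By Lemma~\ref{lem:child}(a), the old and new versions of the child are both subproblems, so they are neighbors and the recursive call is legal. The cost of $\Update$ is the number of elements whose positions change, counting $z$. It never exceeds $s$.

\begin{lemma}\label{lem:stable}
If $S$ and $S'$ are neighbors with $s,s'\ge2$, and $p$ is uniform in $C_S$, then $\Pr[p'\ne p]\le 18/w$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:resample} and~\eqref{eq:size}, it suffices to show that $|C_S\triangle C_{S'}|\le 9s$.

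Consider an element other than $z$, with index $i$ in $S$ and $i'$ in $S'$. Either $i'=i$ or $s'-i'=s-i$. Accordingly, $|i/s-i'/s'|$ equals $i'/(ss')$ or $(s'-i')/(ss')$, and in both cases
\begin{equation}\label{eq:shift}
\left|\frac is-\frac{i'}{s'}\right|<\frac1s .
\end{equation}

Suppose that the element is eligible in both subproblems. By~\eqref{eq:shift}, the center $a+\ell i/s$ of its window moves by less than $\ell/s<2$. The radius $\frac\delta3\min(\ell-s,2s-\ell)$ changes by less than $1$. So each endpoint moves by at most $3$, and the element contributes at most $6$ to $|C_S\triangle C_{S'}|$. There are at most $s$ such elements.

If the element is eligible in exactly one subproblem, then~\eqref{eq:shift} forces $|i-s/3|<1$ or $|i-2s/3|<1$. There are at most four such elements. Each of them, and also $z$, contributes at most one window, of length at most $(s+1)/3\le s/2$.

The total is at most $6s+5s/2\le 9s$.
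\end{proof}

One induction now gives both the distribution of the new layout and the cost of producing it.

\begin{proposition}\label{prop:update}
Let $S$ and $S'$ be neighbors, and let $h$ be a positive integer with $s<(3/2)^h$. Apply $\Update(S,S')$ to a layout distributed as $\Build(S)$. Then the result is distributed as $\Build(S')$, and the expected cost is at most
\[
\frac{54}{\delta}\,h\,\lambda^{h}\,\phi(S).
\]
\end{proposition}
\begin{proof}
We use induction on $h$. If $\min(s,s')=1$, which covers $h=1$, then the layout is built afresh at cost $1$, and both claims hold. So assume that $s,s'\ge2$.

Condition on $(p,p')$. Resampling looked only at $p$, so the layouts of the two old children are still independent outputs of $\Build$. After the update, the same is true of the two new children: by construction if $p'\ne p$, and by the inductive hypothesis if $p'=p$. Since $p'$ is uniform in $C_{S'}$, the result is distributed as $\Build(S')$.

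By Lemma~\ref{lem:stable}, Step 3 contributes at most $18s/w\le 54\,\phi(S)/\delta$ to the expected cost.

For Step 4, write $p=(x,y)$, and let $T$ be the left child of $S$ if $z\le x$ and the right child otherwise. This defines $T$ whether or not the pivot survives, and \emph{the side depends only on $x$}. Given any outcome of $(p,p')$ with $p'=p$, the inductive hypothesis bounds the expected cost of the recursive call by $K\phi(T)$, where $K=54(h-1)\lambda^{h-1}/\delta$. Step 4 therefore contributes at most
\[
K\,\E\bigl[\mathbf 1_{p'=p}\,\phi(T)\bigr]\le K\,\E[\phi(T)]\le K\lambda\,\phi(S),
\]
by Lemma~\ref{lem:child}(b). The two contributions sum to at most
\[
\frac{54}\delta\bigl(1+(h-1)\lambda^h\bigr)\phi(S)\le\frac{54}\delta\,h\,\lambda^h\,\phi(S).\qedhere
\]
\end{proof}

\subsection{From Positions to Slots}

It remains to choose $\delta$ and the interval for the whole list. When there are $n$ elements, the \defn{jittered embedding} consists of a length $M$ that is uniform in
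\[
I_n=\bigl[(1+\epsilon/4)(n+1),\ (1+\epsilon/2)(n+1)\bigr]
\]
and, given $M$, a layout distributed as $\Build(R)$. Here $R$ consists of all $n$ elements and the interval $[0,M]$, and we use the parameters
\[
h=\lceil\log_{3/2}M\rceil,\qquad \delta=\frac1{\sqrt{h+1}} .
\]
The spacing of $R$ lies in $[1+\epsilon/4,\,1+\epsilon/2]$, so $R$ is a subproblem and $\phi(R)\le 4/\epsilon+2\le 6/\epsilon$. An element with position $y$ is stored in slot $\lfloor y\rfloor$.

Initially we draw $M$ uniformly from $I_0$. When an update changes $n$ to $n'=n\pm1$, we resample $M$ from $I_n$ to $I_{n'}$, obtaining a length $M'$ and a subproblem $R'$. If $M'\ne M$, we recompute $h$ and $\delta$ and run $\Build(R')$. Otherwise the parameters are unchanged, $R$ and $R'$ are neighbors, and we run $\Update(R,R')$.

\begin{theorem}\label{thm:main}
Fix $m$ and $\epsilon\in(0,1)$, and let $n$ vary subject to $m\ge(1+\epsilon)n$. The jittered embedding is a history-independent list-labeling data structure in which every insertion and deletion has expected cost $O(\epsilon^{-1}\log^{3/2}n)$. At all times, the elements lie in the first $(1+\epsilon)n$ slots, with at most one empty slot between consecutive elements.
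\end{theorem}
\begin{proof}
\emph{Correctness.} Let $n\ge1$. By Observation~\ref{obs:gaps}, the slot number increases by $1$ or $2$ from each element to the next. The first position exceeds $1$, and the last is less than
\[
M-1\le n+\epsilon(n+1)/2\le(1+\epsilon)n\le m.
\]

\emph{History independence.} Suppose that the state has the distribution described above before an update, as it does initially. By Lemma~\ref{lem:resample}, $M'$ is uniform in $I_{n'}$. Given $(M,M')$, the old layout is distributed as $\Build(R)$. The new layout is then distributed as $\Build(R')$, either by construction or by Proposition~\ref{prop:update}. Hence the state always has the described distribution, which depends only on $n$ and $\epsilon$.

\emph{Cost.} We have $|I_n\triangle I_{n'}|\le3$ and $|I_n|=\epsilon(n+1)/4$, so $\Pr[M'\ne M]\le 12/(\epsilon(n+1))$. A full rebuild costs at most $n+1$, so this case contributes at most $12/\epsilon$.

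Now condition on any outcome of $(M,M')$ with $M'=M$. The size of $R$ is $n+1<M\le(3/2)^h$, and $\lambda^h=(1+1/h)^h\le e$. Since $M<2(n+1)$, we also have $h=O(\log n)$. By Proposition~\ref{prop:update}, the expected cost is at most
\[
54\sqrt{h+1}\cdot h\cdot e\cdot\frac6\epsilon=O(\epsilon^{-1}\log^{3/2}n).\qedhere
\]
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{History-independent list labeling.}
Bender, Berry, et al.~\cite{HIPMA} achieved history independence at cost $O(\log^2n)$ by drawing pivots from candidate sets, maintaining them by reservoir sampling, and rebuilding when a pivot changes. This scheme descends from randomized search trees~\cite{SA}, and both~\cite{Zeno} and the present paper follow it.

The closest work is~\cite{Zeno} itself. Scaling the candidate set by the distance to the nearest density limit, divided by $\sqrt{\log n}$, is their idea, and the spacings along a path in our tree form a Zeno walk in their sense. Lemma~\ref{lem:child} replaces their analysis of that walk, and Lemma~\ref{lem:stable} is the counterpart of their bound on the rebuild probability. We do not reprove their lower bound. Their results on filling an array and on sparse arrays use the upper bound as a black box, so Theorem~\ref{thm:main} can be substituted there.

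\paragraph{History-dependent algorithms.}
For $m=(1+\Theta(1))n$, the See-Saw algorithm~\cite{SeeSaw} has amortized expected cost $\log n\cdot(\log\log n)^{O(1)}$, close to the general $\Omega(\log n)$ lower bound~\cite{BKS13}. A preprint of Seybold~\cite{Seybold} states a bound of the same form. Both algorithms adapt to past updates, and both guarantees are amortized.

\paragraph{Sources of other ingredients.}
Building the tree on the elements instead of the slots is familiar from scapegoat trees~\cite{GR}. Seybold~\cite{Seybold} does this with a skip list, and also assigns fractional positions that are rounded afterwards. The agreement probability $|A\cap B|/|A\cup B|$ in the proof of Lemma~\ref{lem:resample} is that of min-wise hashing~\cite{Broder}. Using a random length to resize a structure history-independently goes back to Hartline et al.~\cite{HHMPR}, and is applied to sorted arrays in~\cite{HIPMA}. Finally, $\Build$ is a variant of the classical random midpoint displacement construction, and it divides the free space much as a multiplicative cascade divides mass~\cite{KP}.

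\end{document}
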